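# Galois scaffolds for all p-groups in mixed characteristic, and their optimal precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating and Schwartz constructed Galois scaffolds for certain extraspecial p-extensions in characteristic 0. We extend their existence theorem to every finite p-group, for every prime p and in either characteristic. We determine exactly which strictly increasing sequences of breaks work for all groups of a given order. For extraspecial groups we weaken their hypotheses and raise their precision, also for the fields they construct. We prove that the new bound is optimal outside explicitly described exceptional cases.

## 1. Introduction

### Notation

Let $K$ be a complete discretely valued field with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. Let $e=v_K(p)\le\infty$ and $q=p^n$. Normalize the valuation $v$ of $\bar K$ by $v(\pi)=q$. Write $O,\mathfrak m,\bar k$ for its ring, maximal ideal and residue field, and put $\mathfrak m_c=\{a:v(a)\ge c\}$. Teichmüller lifts are written $[\,\cdot\,]$. In characteristic $p$, read $\mathbb Z_p$ as $\mathbb F_p$.

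A **datum** is a group $G$ of order $q$ with a function $\ell:G\setminus\{1\}\to\mathbb Z_{>0}$, extended by $\ell(1)=\infty$, such that:

1. each $G_t=\{\ell\ge t\}$ is a subgroup, $[G,G_t]\subset G_{t+1}$, and $G_t/G_{t+1}$ embeds in $(k,+)$;
2. all finite values of $\ell$ are congruent mod $q$ to an integer $b$ prime to $p$.

A **realization** is a totally ramified $G$-extension $L/K$ with $v(\sigma\pi_L-\pi_L)=\ell(\sigma)+1$. For $\alpha\in L$ we then have $v(\sigma\alpha-\alpha)\ge v(\alpha)+\ell(\sigma)$, with equality if $p\nmid v(\alpha)$. Every extension with a Galois scaffold realizes a datum, by [S, Ch. IV] and [K, §4].

Choose a chief series $G=N_0\supset\dots\supset N_n=1$ refining $(G_t)$, and elements $\sigma_j\in N_{j-1}\setminus N_j$. For $\sigma\neq1$ put $u(\sigma)=q^{-1}\sum_{\tau\in G}\min(\ell(\sigma),\ell(\tau))$. The lower and upper breaks are $b_j=\ell(\sigma_j)$ and $u_j=u(\sigma_j)$. Put
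$$d=\sum_{\sigma\ne1}\ell(\sigma)=qu_n-b_n .$$
The definitions give
$$qu_j=p^{n-j+1}b_j+(p-1)\sum_{i<j}p^{n-i}b_i,\qquad b_j\le p^{j-1}u_j,\qquad qu_j-b_j\le d. \tag{1}$$
For a homomorphism $\chi:G\to\mathbb F_p$ put $u(\chi)=\max\{u(\sigma):\chi(\sigma)\ne0\}$, with $u(0)=-\infty$.

A **Galois scaffold of precision** $c\ge1$ [BCE] on a realization consists of:

- elements $\lambda_t\in L$ for $t\in\mathbb Z$, with $v(\lambda_t)=t$ and $\lambda_{t+q}/\lambda_t\in K$;
- elements $\Psi_1,\dots,\Psi_n$ of the augmentation ideal of $K[G]$.

They must satisfy the following. Write $t\equiv-sb \pmod q$ with $0\le s<q$. Modulo $\lambda_{t+p^{n-i}b_i}\mathfrak m_c$, the element $\Psi_i\lambda_t$ is an $O_K^\times$-multiple of $\lambda_{t+p^{n-i}b_i}$ if the $p^{n-i}$-digit of $s$ is nonzero, and is $0$ otherwise.

A datum is **$c$-realizable** if some realization has such a scaffold. Throughout, $c$ is a positive integer.

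### Previous results

In characteristic $p$, Elder and Keating constructed scaffolds for cyclic groups, with precision $\min_j(b_j-qu_{j-1})$ [EK22]. They then treated all $p$-groups, under conditions involving Saltman's generic polynomials [EK25]. A necessary and sufficient condition in degree 9 is in [BE13].

In characteristic 0, scaffolds were constructed for elementary abelian groups [BE18] and for $C_{p^2}$ [KS22]. Having a scaffold is equivalent to being semistable in Bondarko's sense [K]. Abelian semistable extensions are described in [B], and some Heisenberg examples are in [BD].

The strongest nonabelian result I know in characteristic 0 is that of Keating and Schwartz [KS24, Theorems 9.2 and 9.4]. There $p$ is odd and $G$ is extraspecial, with $n=2m+1$. The $u_j$ are congruent mod $p^{n-1}$, which is stronger than condition 2. The noncommuting pairs of generators are $(\sigma_j,\sigma_{m+j})$, and only $\sigma_1$ may have order $p^2$. Under further inequalities, they construct explicit extensions with scaffolds of precision
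$$\min\{\,b_n-p^{n-1}(u_{2m}+u_m),\ \ b_n-qu_1,\ \ qe-d\,\}, \tag{2}$$
assumed positive. The middle term is omitted for exponent $p$.

### New results

**Theorem A.** *Let $p$ and $G$ be arbitrary. A datum is $c$-realizable if $c\le qe-d$ and, for all $\sigma,\tau\ne1$,*
$$c\le\ell(\sigma^p)-q\,u(\sigma),\qquad c\le \ell([\sigma,\tau])-p^{n-1}\bigl(u(\sigma)+u(\tau)\bigr).$$

For the data of [KS24] this gives (2). For cyclic groups it extends the precision of [EK22] to characteristic 0.

**Theorem B.** *Let $0<b_1<\dots<b_n$ be prime to $p$ and congruent mod $q$. Every datum with these breaks, for every group of order $q$ and every chief series, is $c$-realizable if and only if*
$$c\le qe-d\quad\text{and}\quad c\le b_j-qu_{j-1}\quad(2\le j\le n).$$

Now let $p$ be odd and $G$ extraspecial, with $n=2m+1$. The centre is $Z=\langle z\rangle$, where $z=\sigma_n$. Write $[\sigma,\tau]=z^{\langle\sigma,\tau\rangle}$ and $\sigma^p=z^{\varphi(\sigma)}$. Then $\langle\,,\rangle$ is a symplectic form and $\varphi$ a linear form on $V=G/Z$. Put
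$$\kappa=\max\{u_l+u_j/p:\ j<l,\ \langle\sigma_j,\sigma_l\rangle\ne0\},$$
$$c_0=\min\{\,b_n-p^{n-1}\kappa,\ \ b_n-q\,u(\varphi),\ \ qe-d\,\}.$$
The number $\kappa$ is also the maximum of $u(\tau)+u(\sigma)/p$ over all noncommuting $\sigma,\tau$, so it does not depend on choices. Call the datum **generic** if, for some choice of the $\sigma_j$, exactly one pair $j<l$ attains $\kappa$. This is automatic for $m=1$. For $m\geq2$, the data of [KS24] are generic whenever $u_{m-1}<u_m$ or $u_{2m-1}<u_{2m}$.

**Theorem C.** *Let $p$ be odd and $G$ extraspecial.*

*(a) If $c_0\ge1$, the datum is $c_0$-realizable. Moreover, every realization that has a Galois scaffold then has one of precision $c_0$.*

*(b) Suppose the datum is generic, and that $\varphi=0$ or $u_n\ne u(\varphi)+e$. Then it is $c$-realizable if and only if $c\le c_0$.*

*(c) Suppose $\varphi=0$, $b_1=\dots=b_{2m}$ and $\mathbb F_{p^{2m}}\subset k$. Then the datum is $c$-realizable if and only if*
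$$c\le\min\{b_n-(p^{2m}+p^m)b_1,\ qe-d\}.$$

By (a), the term $u_m$ in (2) can be replaced by $u_m/p$, for the very fields constructed in [KS24]. By (b), a datum on the Heisenberg group of order $p^3$ has a realization with a scaffold exactly when $b_3>p^2b_1+pb_2$ and $d<p^3e$.

**Corollary D.**

*(a) Let $G$ be extraspecial of exponent $p$ and order $p^{2m+1}$, and let $|k|\ge p^{2m}$. Then $K$ has a $G$-extension with a Galois scaffold if and only if $e\ge p$.*

*(b) Suppose $e\ge(q-1)\prod_{i=1}^{n-1}(1+p^i)$. Then every group of order $q$ is the Galois group of a totally ramified extension $L/K$ such that $O_L$ is free over its associated order and that order is a Hopf order.*

For comparison with (a), the hypotheses of [KS24] force $b_n>p^{4m}$, and hence $e>(p-1)p^{2m-1}$.

The new extensions come from a lifting argument, and I do not give closed Artin–Schreier equations for them. I also do not determine the optimal precision for extraspecial data outside C(b) and C(c).

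## 2. Reduction to a problem about the group

Fix a datum and $\varpi\in\bar K$ with $v(\varpi)=b$. A **coordinate** is a map $x:G\to\varpi K$ with
$$x(1)=0,\qquad v(x(\sigma)-x(\tau))=\ell(\sigma^{-1}\tau).$$
Put $x_0=x/\varpi$ and $f(T)=\prod_\sigma(T-x(\sigma))$. Then $f\equiv T^q \bmod\mathfrak m$ and $v(f'(x(\sigma)))=d$. Let $\mathcal A=O[x]\cong O[T]/(f)$, a ring of functions on $G$.

Each function $h:G^r\to\bar K$ has a unique *interpolating polynomial* in the $r$ values of $x$, of degree $<q$ in each variable. Its **weight** $w(h)$ is the least valuation of a coefficient. The weight depends only on $\mathcal A$, and $w(hh')\ge w(h)+w(h')$. Lagrange interpolation gives
$$w(h)\ge-rd\quad\text{for every }h:G^r\to O. \tag{3}$$

Put $\partial h(\sigma,\tau)=h(\sigma\tau)-h(\sigma)-h(\tau)$. We say $x$ has **precision** $c$ if $w(\partial x)\ge c$. The interpolating polynomial $F$ of $x(\sigma\tau)$ then satisfies
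$$F\in S+T+ST\,\mathfrak m_c[S,T],\qquad f(S+T)\equiv f(S)+f(T)\bmod \mathfrak m_c,\qquad c\le v(p). \tag{4}$$
The first statement holds because $x(1)=0$. The second holds because $f(F)$ vanishes on $x(G)^2$, and $f(S+T)-f(S)-f(T)$ has degree $<q$ in each variable. The third follows from the coefficient $\binom q{q/p}$ of that polynomial.

Let $L\subset\bar K$ be a realization. For $\alpha\in L$, let $\delta\alpha$ be the function $\sigma\mapsto\sigma\alpha$. Call $x$ **$c$-adapted** to $L$ if some $\xi\in L$ with $v(\xi)=-b$ satisfies
$$\varpi\,\delta\xi\equiv\varpi\xi+x \pmod{\mathfrak m_c\mathcal A}. \tag{5}$$

**Proposition 1.**

1. *A realization has a scaffold of precision $c$ if and only if some coordinate is $c$-adapted to it. Such a coordinate has precision $c$.*
2. *Let $x$ be $1$-adapted to $L$, and let $x'$ be a coordinate of precision $c$ with $O[x']=O[x]$. Then $x'$ is $c$-adapted to $L$.*
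3. *Every coordinate of precision $c$ is $c$-adapted to some realization.*

*In particular, a datum is $c$-realizable if and only if it has a coordinate of precision $c$.*

Studying $L\otimes_KL$ as a ring of functions on $G$ is Bondarko's method [B]. Part 3 is an analogue, for arbitrary $b$ and $c$, of the realization theorem for Hopf orders in [BD].

*Proof.* Let $\mathcal A_L$ be the ring spanned over $O$ by the functions $a\,\delta\alpha$ with $a\in\bar K$, $\alpha\in L$ and $v(a\alpha)\ge0$. If $v(\alpha_s)=-sb$ for $0\le s<q$, these valuations are distinct mod $q$. So the functions $\varpi^s\delta\alpha_s$ form an $O$-basis of $\mathcal A_L$. In particular $\mathcal A_L=O[\varpi\delta\xi]$, and (5) implies $\mathcal A=\mathcal A_L$.

**Part 1, from (5) to a scaffold.** Let $\epsilon=\varpi\delta\xi-\varpi\xi-x$. Then $\epsilon=\varpi\sum_{r<q}\epsilon_rx_0^r$, with $\epsilon_r\in L$ and $v(\epsilon_r)\ge c+(r-1)b$. We have
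$$(\partial x+\partial\epsilon)(\sigma,\tau)=\varpi(\sigma-1)(\tau-1)\xi=\sum_r\varpi^{1-r}(\sigma\epsilon_r-\epsilon_r)\,x(\tau)^r .$$
The right side has weight $\ge c$, because $\mathcal A=\mathcal A_L$. Hence the ring map $h\mapsto h(\sigma\tau)$ sends the generator $\varpi\delta\xi$, and so all of $\mathcal A$, into $\mathcal A\otimes\mathcal A$. Therefore $w(\partial\epsilon)\ge c$, and $x$ has precision $c$.

Let $(\Theta_r)$ be the basis of $K[G]$ dual to $(x_0^r)$, so that $\delta\alpha=\sum_r(\Theta_r\alpha)x_0^r$. Raising (5) to the power $s<q$ gives
$$\Theta_r\xi^s\equiv\tbinom sr\xi^{s-r}\pmod{\xi^{s-r}\mathfrak m_c}.$$
Put $\lambda_{qj-sb}=\pi^j\xi^s$ and $\Psi_i=\pi^{p^{n-i}(b_i-b)/q}\,\Theta_{p^{n-i}}$. By Lucas's theorem and $c\le v(p)$, these form a scaffold of precision $c$.

**Part 1, from a scaffold to (5).** Multiply each $\Psi_i$ by a power of $\pi$, so that its shift becomes $p^{n-i}b$. For $r=\sum r_ip^i<q$ put $\Psi^{(r)}=\Psi_n^{r_0}\cdots\Psi_1^{r_{n-1}}$. These elements form a basis of $K[G]$ [BCE, §2].

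By iteration, $\Psi^{(r)}\lambda_{-sb}$ is congruent mod $\lambda_{(r-s)b}\mathfrak m_c$ to an $O_K^\times$-multiple of $\lambda_{(r-s)b}$ if $r\le s$ digit by digit, and to $0$ otherwise. Define $h_r:G\to\varpi^rK$ by $\sigma=\sum_rh_r(\sigma)\varpi^{-r}\Psi^{(r)}$. Then $h_0=1$, $h_1(1)=0$, and
$$\varpi^s\delta\lambda_{-sb}=\sum_r\bigl(\varpi^{s-r}\Psi^{(r)}\lambda_{-sb}\bigr)h_r . \tag{6}$$
The coefficient matrix is integral, and mod $\mathfrak m$ it is triangular with nonzero diagonal. So the $h_r$ form a basis of $\mathcal A_L$.

Write $1=\sum_sa_s\lambda_{-sb}$ with $a_s\in K$. Then $v(a_s)\ge sb$ and $v(a_0)=0$. Apply $\Psi^{(r)}$ with $r\ge1$. The result is $0$, and the main terms have distinct valuations mod $q$, so $v(a_r)\ge rb+c$. Thus $\lambda_0\equiv a_0^{-1}\bmod\mathfrak m_c$.

Take $\xi=\lambda_{-b}$. The case $s=1$ of (6) now gives $\varpi\delta\xi=\varpi\xi+x+\epsilon$, with $x\in O_K^\times h_1$ and $\epsilon\in\mathfrak m_c\mathcal A_L$. By Nakayama's lemma $\mathcal A_L=O[x]$, so $\epsilon\in\mathfrak m_c[x]$. Therefore
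$$v(x(\sigma)-x(\tau))=b+v(\sigma\xi-\tau\xi)=\ell(\sigma^{-1}\tau),$$
and $x$ is a $c$-adapted coordinate.

**Part 2.** The different of $L/K$ has exponent $d+q-1$. Hence $v(\operatorname{Tr}\alpha)\ge v(\alpha)+d$, and there is $\rho\in L$ with $\operatorname{Tr}\rho=1$ and $v(\rho)=-d$. The first fact gives $\sum_\tau h(\tau)\in\mathfrak m_d$ for every $h\in\mathcal A$.

Put $\xi'=-\varpi^{-1}\sum_\tau x'(\tau)\,\tau\rho\in L$. Then $v(\xi')\ge-b$, and
$$\varpi\,\sigma\xi'=\varpi\xi'+x'(\sigma)+\sum_\tau\partial x'(\sigma,\tau)\,\sigma\tau\rho .$$
The summand has weight $\ge c-d$ on $G^2$, so the sum has weight $\ge c$ on $G$. The sum vanishes at $\sigma=1$, so $v(\sigma\xi'-\xi')=\ell(\sigma)-b$. This forces $v(\xi')=-b$, and (5) holds for $x'$.

**Part 3.** We construct a torsor to precision $c$ and then lift it.

Let $R\subset K[t^{\pm1}]$ be the graded ring with components $R_j=\{at^j:v(a)\ge-j\}$. It equals $O_K[t,\Pi^{\pm1}]$ with $\Pi=\pi t^{-q}$, so it is noetherian. Each $R_j$ is complete for the $t$-adic filtration. Homogeneous elements outside $tR$ are units.

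Give $S$ and $T$ degree $b$, and put
$$\mathbf f(T)=\prod_\sigma(T-x_0(\sigma)t^b),\qquad \mathbf F(S,T)=\varpi^{-1}t^bF(\varpi t^{-b}S,\varpi t^{-b}T).$$
These are homogeneous polynomials over $R$, and $\mathbf f\equiv T^q \bmod t$. By (4), modulo $t^c$ we have $\mathbf F\equiv S+T$ and $\mathbf f$ is additive.

The law $\mathbf F$ makes $\mathcal G=\operatorname{Spec}R[T]/(\mathbf f)$ a finite free group scheme, with inverse $g\mapsto g^{q-1}$. Indeed, the required identities can be checked over $R[1/t]=K[t^{\pm1}]$, where $\mathcal G$ is the constant group $G$.

Over $\bar R=R/t^c$, consider the graded algebra
$$\bar B=\bar R[Y]/(\mathbf f(Y)-\Pi^{-b}),\qquad \deg Y=b.$$
Since $\mathbf f$ is additive, $Y\mapsto Y+T$ makes $\operatorname{Spec}\bar B$ a right $\mathcal G$-torsor.

Let $U\cong\mathrm{GL}_q$ be the $R$-scheme of ordered bases $(Z_s)_{0\le s<q}$ of the ring of functions on $\mathcal G$. Write $Z_s=\sum_rz_{sr}T^r$, and grade $R[U]$ by $\deg z_{sr}=(s-r)b$. The right action $(Z_s\cdot g)(h)=Z_s(gh)$ respects the grading. It is free, since a translation fixing all functions is trivial.

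By [St, Tag 03BM], $U$ is a $\mathcal G$-torsor over $\operatorname{Spec}C$, where $C$ is the graded ring of invariants. Since $U$ is smooth over $R$, so is $C$ [St, Tag 05B5]. The basis $Z_s=(Y+T)^s$ defines an equivariant graded map $R[U]\to\bar B$. Taking invariants gives a graded map $C\to\bar R$.

A graded $R$-algebra map $C\to R/t^j$, with $j\ge1$, lifts to a graded map $C\to R/t^{j+1}$. To see this, take any lift, which exists by smoothness, and keep its degree-preserving part. The other parts lie in a square-zero graded ideal, so this part is again an $R$-algebra map. By completeness of each $R_j$ we obtain a graded lift $C\to R$. Then $B=R[U]\otimes_CR$ is a graded $\mathcal G$-torsor, and $B/t^c\cong\bar B$ because a morphism of torsors is an isomorphism.

Lift $Y$ to $X\in B$, homogeneous of degree $b$. By the graded Nakayama lemma, $1,X,\dots,X^{q-1}$ generate $B$. They form a basis, since $B$ is locally free of rank $q$. Thus $B=R[X]/(g)$, with $g$ monic and homogeneous and $g\equiv X^q-\Pi^{-b}\bmod t$.

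Set $t=1$. We obtain a Galois $G$-algebra $L=K[\xi]$, where $\xi$ is the image of $X$. By the Newton polygon, all roots of its defining polynomial have valuation $-b$. Since $p\nmid b$, the algebra $L$ is a totally ramified field extension of $K$.

The coaction sends $X$ to $X+T$ modulo $t^c$. By homogeneity,
$$\delta\xi=\xi+x_0+\sum_{r,s<q}a_{rs}\xi^sx_0^r,\qquad v(a_{rs})\ge c+(r+s-1)b .$$
This is (5). The error vanishes at $\sigma=1$, so $v(\sigma\xi-\xi)=\ell(\sigma)-b$. Hence $L$ realizes the datum. ∎

## 3. Constructing coordinates

A **digit system** is a family of maps $\chi_j:G\to\mathbb F_p$ with $\chi_j(1)=0$, such that $(\chi_1,\dots,\chi_j)$ induces a bijection $G/N_j\to\mathbb F_p^j$ for each $j$. Put $a_j=[\chi_j]$.

Give the functions $a_i\otimes1$ and $1\otimes a_i$ on $G^2$ the degree $u_i$. A **good lift** of $\partial\chi_j$ is a polynomial $\Gamma_j$ in these functions, with coefficients in $\mathbb Z_p$ and degree $\le u_j$, whose values reduce to those of $\partial\chi_j$.

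Choose $\omega_j\in\varpi K$ with $v(\omega_j)=b_j$, so that those of equal valuation have $\mathbb F_p$-independent leading terms. This is possible by the definition of a datum. Then
$$x=\sum_j\omega_ja_j$$
is a coordinate. Indeed, if the digits of $\sigma$ and $\tau$ first differ at $j$, then $\ell(\sigma^{-1}\tau)$ and $v(x(\sigma)-x(\tau))$ both equal $b_j$.

The next lemma uses Moore determinants, as do [EK22] and [KS24].

**Lemma 2.** *Suppose $qe>d$, and put $y_i=\sum_j\omega_j^{p^i}a_j$. For the coordinate above:*

*(a) $w(y_i)\ge0$ for all $i\ge0$;*

*(b) $w(a_j)\ge-p^{n-1}u_j$;*

*(c) $w(a_j\otimes a_l-a_l\otimes a_j)\ge-p^{n-1}(u_l+u_j/p)$ for $j<l$;*

*(d) if the $\Gamma_j$ are good lifts, then $w(\partial x-\sum_j\omega_j\Gamma_j)\ge qe-d$.*

*Proof.* The function $x^{p^i}-y_i$ takes values in $pO$, so (a) follows from (3).

Let $M=(\omega_j^{p^i})_{0\le i<n,\,1\le j\le n}$. The terms of least valuation in $\det M$ assign the largest exponents to the smallest $b_j$. Up to sign, their sum is a product of Moore determinants, one for each block of equal breaks. By independence of the leading terms there is no cancellation, so $v(\det M)=\sum_ip^{n-i}b_i$.

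Consider a minor of $M$ that omits exactly the columns in a set $J$. By the rearrangement inequality, its valuation is at least
$$\sum_{i\notin J}p^{\,n-i-\#\{j\in J:\,j>i\}}\,b_i .$$
Subtract $v(\det M)$ and use (1). The result is $-p^{n-1}u_j$ for $J=\{j\}$. It is $-p^{n-1}u_l-p^{n-2}u_j$ for $J=\{j<l\}$. By the formulas of Cramer and Jacobi, these numbers bound the entries of row $j$ of $M^{-1}$ and the $2\times2$ minors of its rows $j,l$. Since $a_j=\sum_i(M^{-1})_{ji}y_i$, we get (b) and (c).

For (d), put $P=a_j\otimes1+1\otimes a_j+\Gamma_j$. Pointwise, $a_j(\sigma\tau)\equiv P^p\bmod p^2$. By (3) the difference has weight $\ge2(qe-d)$.

Next, $P$ is a $\mathbb Z_p$-combination of monomials $\mu$ with $\mu^p=\mu$ and $w(\mu)\ge-p^{n-1}u_j$. So $P^p-P$ is $p$ times a $\mathbb Z_p$-combination of products of $p$ such monomials, and $w(P^p-P)\ge qe-qu_j$. Multiply by $\omega_j$, use $qu_j-b_j\le d$, and sum over $j$. ∎

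### Proof of Theorem A

We use Jennings's theorem in the following form [P, Ch. 3, §3]. Let $\nu$ be a positive rational function on a finite $p$-group $H$, with $\nu(1)=\infty$. Suppose the sets $\{\nu\ge s\}$ are subgroups, and
$$\nu([\sigma,\tau])\ge\nu(\sigma)+\nu(\tau),\qquad \nu(\sigma^p)\ge p\,\nu(\sigma).$$
Let $\sigma_1,\dots,\sigma_j$ give bases of the successive quotients of this filtration. Then the products $t^r=\prod_i(\sigma_i-1)^{r_i}$, with $0\le r_i<p$, form a basis of $\mathbb F_p[H]$. The spans $I_s$ of those with $\sum r_i\nu(\sigma_i)\ge s$ satisfy $I_sI_{s'}\subset I_{s+s'}$.

Define digits by $\sigma=\sigma_1^{\chi_1(\sigma)}\cdots\sigma_n^{\chi_n(\sigma)}$, with exponents in $\{0,\dots,p-1\}$. Put $m_j=p^{1-n}(b_j-c)$, so $m_j\le u_j$ by (1). We show that $\partial\chi_j$ is a polynomial in the digits of degree $\le m_j$.

If $\sigma^p\notin N_j$, then $\ell(\sigma^p)\le b_j$. The hypothesis and (1) then give $p\,u(\sigma)\le\min(u(\sigma^p),m_j)$. Likewise, if $[\sigma,\tau]\notin N_j$, then $u(\sigma)+u(\tau)\le\min(u([\sigma,\tau]),m_j)$.

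If $m_j\le0$, it follows that $H=G/N_j$ is elementary abelian and $\partial\chi_j=0$. Otherwise, Jennings's theorem applies to $H$, with $\nu=\min(u,m_j)$ on nonidentity elements. In $\mathbb F_p[H]$ we have
$$\sigma=\sum_r\prod_i\binom{\chi_i(\sigma)}{r_i}\,t^r,$$
and $\chi_j(\sigma)$ is the coefficient of $\sigma_j-1$.

Multiply the expansions of $\sigma$ and $\tau$. The products $t^rt^{r'}$ with $r=0$ or $r'=0$ contribute $\chi_j(\sigma)+\chi_j(\tau)$ to that coefficient. Any other product contributes only if $\sum_i(r_i+r_i')\nu(\sigma_i)\le m_j$. In that case every index $i$ that occurs has $\nu(\sigma_i)<m_j$, and so $\nu(\sigma_i)=u_i$. This proves the degree bound.

Lifting the nonzero coefficients gives good lifts $\Gamma_j$. By Lemma 2(b), $w(\omega_j\Gamma_j)\ge b_j-p^{n-1}m_j=c$. By Lemma 2(d), $x$ has precision $c$. Proposition 1 finishes the proof. ∎

## 4. Obstructions

In this section $x$ is any coordinate of precision $c$. For a function $h$ on $G$, let $Dh$ be the linear coefficient of its interpolating polynomial.

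Define $P_1=T$ and $P_{j+1}=F(T,P_j)$. Then $x(\sigma^j)=P_j(x(\sigma))$ and $P_j\in jT+T^2\mathfrak m_c[T]$. So the power maps preserve $\mathcal A$. By (4), translations also preserve $\mathcal A$, and they act trivially mod $\mathfrak m$. Put
$$(Eh)(\sigma)=\frac1{p-1}\sum_{a=1}^{p-1}[a]^{-1}h(\sigma^a),\qquad \tilde x=Ex .$$
Then $\tilde x$ is $x$ times a unit of $\mathcal A$. If $z$ has order $p$, then $\tilde x(z^j)=[j]\tilde x(z)$.

**Lemma 3.** *Let $\chi:G\to\mathbb F_p$ be a nonzero homomorphism. There is $\theta\in\bar K$ with $v(\theta)=-p^{n-1}u(\chi)$ such that*
$$[\chi]\in\theta\,(x^{q/p}+\mathfrak m\mathcal A),\qquad D[\chi]\in-f'(0)\,\theta^p(1+\mathfrak m).$$

*Proof.* Let $N=\ker\chi$ and $y(\sigma)=\prod_{\nu\in N}x(\sigma\nu)$. Then $y\equiv Ey\equiv x^{q/p}\bmod\mathfrak m\mathcal A$.

Choose $\sigma\notin N$ with $\ell(\sigma)$ maximal. Then $\ell(\sigma^a\nu)=\min(\ell(\sigma),\ell(\nu))$ for $p\nmid a$ and $\nu\in N$. Hence all values of $y$ outside $N$ have valuation $p^{n-1}u(\chi)$.

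Since $y$ is a function of $\chi$ that vanishes on $N$, we have $Ey=\eta[\chi]$ with $v(\eta)\ge p^{n-1}u(\chi)$. We can also write $y=\sum_{j=1}^{p-1}c_j(Ey)^j$. These powers are independent mod $\mathfrak m$, so $c_j\in O$. Thus $v(y(\sigma))\ge v(\eta)$, and $\theta=\eta^{-1}$ has the stated valuation.

Let $h$ interpolate $[\chi]$. Then $h^p-h=fg$ for some polynomial $g$. Both $f$ and $\theta^{-p}(h^p-h)$ reduce to $T^q$, so $\theta^{-p}g$ reduces to $1$. Comparing linear coefficients gives $-h'(0)=f'(0)g(0)$. ∎

**Lemma 4.** *Suppose $\sigma^p=z^{\varphi(\sigma)}$ for all $\sigma$, where $z$ has order $p$ and $\varphi:G\to\mathbb F_p$ is a homomorphism. Then the numbers $qe-d$ and $\ell(z)-q\,u(\varphi)$ are either equal or both $\ge c$.*

*Proof.* Put $Q=(p-1)^{-1}\sum_{a=1}^{p-1}[a]^{-1}P_{ap}$. It lies in $\mathfrak m_c[T]$ by (4), and $Q(x)=\tilde x(z)[\varphi]$. Divide by $f$ to get $Q=r+fg$, where $r$ interpolates $\tilde x(z)[\varphi]$ and $g\in\mathfrak m_c[T]$. By Lemma 3,
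$$Q'(0)=r'(0)+f'(0)g(0),\qquad v(Q'(0))=qe,\qquad v(r'(0))=d+\ell(z)-q\,u(\varphi). \tag{7}$$
The lemma follows because $v(f'(0)g(0))\ge d+c$. ∎

### Proof of Theorem B

Suppose the inequalities hold. If $\sigma^p$ or $[\sigma,\tau]$ lies in $N_{j-1}\setminus N_j$, then the elements $\sigma,\tau$ involved lie outside $N_{j-1}$. Their $u$-values are therefore at most $u_{j-1}$. Since $2p^{n-1}\le q$, Theorem A applies.

Conversely, Proposition 1 and Lemma 4 for the elementary abelian group give $c\le qe-d$. Next take $G=C_{p^2}\times C_p^{n-2}$, with $\sigma_{j-1}^p=\sigma_j$ and all other $\sigma_i^p=1$. Here $z=\sigma_j$ and $u(\varphi)=u_{j-1}$. Since $c\le qe-d$, either alternative in Lemma 4 gives $c\le b_j-qu_{j-1}$. ∎

## 5. Extraspecial groups

Let $p$ be odd and $G$ extraspecial. Let $\chi_1,\dots,\chi_{2m}$ be the linear forms on $V$ dual to $\sigma_1,\dots,\sigma_{2m}$. Put $a_j=[\chi_j]$ and $s_{jl}=[\langle\sigma_j,\sigma_l\rangle]$.

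### 5.1. Existence in Theorem C

A central extension of $V$ by $\mathbb F_p$ is determined by its commutator and $p$-th power maps. So we can choose a last digit $\chi_n$ with
$$\partial\chi_n(\sigma,\tau)=\tfrac12\langle\sigma,\tau\rangle+W(\varphi(\sigma),\varphi(\tau)),\qquad W(S,T)=\frac{S^p+T^p-(S+T)^p}p .$$
The other digits are additive, so we take $\Gamma_j=0$ for $j<n$.

**Case (a).** Since $c_0\ge1$, (1) gives $p\,u(\varphi)<u_n$. If $j<l$ and $s_{jl}\ne0$, it also gives
$$u_n=u_{n-1}+p^{1-n}(b_n-b_{n-1})>(1-1/p)u_{n-1}+\kappa\ge u_j+u_l .$$
Put $\tilde\varphi=\sum_{j<n}[\varphi(\sigma_j)]a_j$. By these inequalities,
$$\Gamma_n=\tfrac12\sum_{j<l}s_{jl}(a_j\otimes a_l-a_l\otimes a_j)+W(\tilde\varphi\otimes1,1\otimes\tilde\varphi)$$
is a good lift. Lemma 2(b),(c) gives $w(\Gamma_n)\ge-\max(p^{n-1}\kappa,\,q\,u(\varphi))$. By Lemma 2(d), the coordinate of §3 has precision $c_0$.

**Case (c).** Assume the stated bound on $c$. Choose $\lambda\in\mathbb F_{p^{2m}}^\times$ with $\lambda^{p^m}=-\lambda$. The form $\operatorname{Tr}(\lambda st^{p^m})$ on $\mathbb F_{p^{2m}}$ is symplectic, so we may identify $V$ isometrically with this space.

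Let $\zeta_j\in K$ be the Teichmüller lift of the image of $\sigma_j$. Take $\omega_j=\omega\zeta_j$ for $j\le2m$, where $\omega\in\varpi K$ has valuation $b_1$. Put $\eta_i=\sum_{j\le2m}\zeta_j^{p^i}a_j$, which depends only on $i \bmod 2m$. Then $y_i=\omega^{p^i}\eta_i+\omega_n^{p^i}a_n$.

We have $p^{n-1}u_n=b_n+(p^{2m}-1)b_1$ and $b_n>(p^{2m}+p^m)b_1$. Hence $u_n>2b_1$ and $p^{n-1}u_n<pb_n$. Lemma 2(a),(b) now gives $w(\eta_i)\ge-p^ib_1$ for $1\le i\le2m$. Put
$$\Gamma_n=\tfrac12\sum_{i=1}^{2m}[\lambda]^{p^i}\,\eta_i\otimes\eta_{i+m}.$$
Its coefficients on the $a_j\otimes a_l$ are halves of traces, so they lie in $\mathbb Z_p$. It is a good lift, and $w(\Gamma_n)\ge-(p^{2m}+p^m)b_1$. By Lemma 2(d), the coordinate has precision $c$.

In both cases Proposition 1 supplies the extension.

### 5.2. The commutator obstruction

Put $\beta(\sigma,\tau)=[\langle\sigma,\tau\rangle]$.

**Lemma 5.** *Suppose $qe>d$, and let $x$ be any coordinate of precision $c$.*

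*(a) The function $x([\sigma,\tau])$ has weight $b_n+w(\beta)$, and this is $\ge c$.*

*(b) $w(\beta)\ge-p^{n-1}\kappa$, with equality if the datum is generic.*

*Proof.* (a) Write the commutator as $\sigma^{q-1}\tau^{q-1}\sigma\tau$. By (4), $x([\sigma,\tau])$ is congruent to $qx(\sigma)+qx(\tau)$, and hence to $0$, modulo $\mathfrak m_c(\mathcal A\otimes\mathcal A)$. Up to a unit of $\mathcal A\otimes\mathcal A$, it equals $\tilde x([\sigma,\tau])=\tilde x(z)\beta$.

(b) Let $\beta'=(D\otimes1)\beta$, a function on $G$. We first prove
$$w(\beta')=d+p\,w(\beta). \tag{8}$$

We have $w(\beta)<0$, because functions of weight $\ge0$ are constant mod $\mathfrak m$. Let $B(S,T)$ interpolate $\beta$. Choose $\mu$ with $v(\mu)=w(\beta)$, and let $\bar B\ne0$ be the reduction of $B/\mu$.

On $\mathbb F_p^2$ we can write $[s+s']-[s]-[s']=pH_1+p^2H_2$. Here $H_1,H_2$ are $\mathbb Z_p$-polynomials in $[s],[s']$ of degrees at most $p$ and $2p-2$. By (a),
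$$v(p)+(p-1)w(\beta)>d-(p-1)b_n\ge0.$$
So $\beta$ is additive in each variable up to terms of weight $>w(\beta)$. Hence $\bar B$ is an antisymmetric combination of monomials $S^{p^i}T^{p^j}$.

Since $\beta^p=\beta$ and $v(\mu)<0$, we have $\bar B^p\in(S^q,T^q)$. Therefore
$$\bar B=S^{q/p}g(T)-g(S)T^{q/p},\qquad g\ne0,\quad\deg g\le q/p^2 .$$
Divide $B^p-B$ by $f(S)$. The remainder is divisible by $f(T)$, so $B^p-B=f(S)g_1+f(T)g_2$. Here $\mu^{-p}g_1$ is integral and reduces to $g(T)^p$, which is nonzero mod $T^q$. Since $B(0,T)=0$, comparing coefficients of $S$ gives $-\beta'=f'(0)\,g_1(0,x)$. This proves (8).

Now we compute $w(\beta')$ directly. Write $\beta=\sum_{j,l}s_{jl}\,a_j\otimes a_l+pH$, with $H:V^2\to\mathbb Z_p$ and $H(0,\cdot)=0$.

For $\sigma\ne1$, the indicator function of $\sigma$ satisfies $v(D1_\sigma)=-\ell(\sigma)$, by Lagrange's formula. So $(D\otimes1)H$ is a function on $V$ whose values have valuation $\ge-b_{n-1}$.

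Put $y(\sigma)=\prod_{\nu\in Z}x(\sigma\nu)$, so $y\in\mathcal A$. The indicator of $Z$ is $\prod_{s\in V\setminus0}(1-y/y(s))$. It and its translates therefore have weight at least
$$-\sum_{\sigma\notin Z}\ell(\sigma)=pb_{n-1}-qu_{n-1}.$$
Consequently $w\bigl(p(D\otimes1)H\bigr)>d-qu_{n-1}>d-q\kappa$.

The rest of $\beta'$ is $\sum_{j,l}s_{jl}(Da_j)a_l$. By Lemma 3, its nonzero terms have weight $d-q(u_j+u_l/p)\ge d-q\kappa$. With (8), this proves the inequality in (b).

Suppose that only one pair $j<l$ attains $\kappa$. If $u_j<u_l$, exactly one term has weight $d-q\kappa$, and equality follows. If $u_j=u_l$, there are two such terms. Let $\theta_j,\theta_l$ be as in Lemma 3. The leading parts of the two terms add up to
$$\pm s_{jl}f'(0)\,(\theta_l^p\theta_j-\theta_j^p\theta_l)\,x^{q/p}.$$
They cancel only if $\theta_l/\theta_j$ reduces to some $a\in\mathbb F_p$. In that case $w(a_l-[a]a_j)>-p^{n-1}u_l$. But $a_l-[a]a_j$ differs from $[\chi_l-a\chi_j]$ by a $pO$-valued function, which has positive weight by (3). This contradicts Lemma 3, since $u(\chi_l-a\chi_j)=u_l$. ∎

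**Proof of Theorem C(b).** Sufficiency was shown in §5.1. Conversely, let $x$ be a coordinate of precision $c$. For $\varphi\ne0$, the two numbers in Lemma 4 are equal only if $u_n=u(\varphi)+e$. So under our hypotheses both are $\ge c$. Lemma 5 then gives $c\le b_n-p^{n-1}\kappa$. ∎

**Necessity in Theorem C(c).** Let $x$ have precision $c$. Lemma 4 gives $c\le qe-d$. By Lemma 5(a), it remains to show that $w(\beta)\le-(p^{2m}+p^m)b_1$.

Take $y$ as in the proof of Lemma 5, and put $\eta=x(\sigma_1)^p$. The reduction of $y(\sigma)/\eta$ equals that of $(x(\sigma)/x(\sigma_1))^p$. By (4), this embeds $V$ additively in $\bar k$. Lagrange interpolation gives
$$\beta=\sum_{r,s<q/p}c_{rs}\,(y/\eta)^r\otimes(y/\eta)^s,\qquad c_{rs}\in O .$$
Since $y\equiv x^p\bmod\mathfrak m\mathcal A$, we have $w(\beta)=\min\bigl(v(c_{rs})-(r+s)pb_1\bigr)$. So it suffices to find a unit $c_{rs}$ with $r=p^{2m-1}$ and $s\ge p^{m-1}$.

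Extend the maps $s\mapsto s^{p^i}$ on $V\subset\bar k$ to linear forms $Y_i$ on $V\otimes\bar k$. Then $Y_0,\dots,Y_{2m-1}$ form a basis of the dual space. Let $(\mathbf e_i)$ be the dual basis. The coefficient $c_{p^i,p^j}$ reduces to $\langle\mathbf e_i,\mathbf e_j\rangle$.

Let $\Phi=1\otimes\mathrm{Frob}^{-1}$. It preserves orthogonality, and $Y_i(\Phi\mathbf v)=Y_{i+1}(\mathbf v)^{1/p}$. Put $\mathbf v=\mathbf e_{2m-1}$. By triangularity, $\mathbf v,\Phi\mathbf v,\dots,\Phi^m\mathbf v$ form a basis of the span of $\mathbf e_{m-1},\dots,\mathbf e_{2m-1}$.

If $\mathbf v$ were orthogonal to this span, applying powers of $\Phi$ would show that the span is isotropic. That is impossible, as its dimension is $m+1$. Hence $\langle\mathbf e_{2m-1},\mathbf e_j\rangle\ne0$ for some $j\ge m-1$. ∎

### 5.3. Raising the precision of a given extension

It remains to prove the second assertion of Theorem C(a). By parts 1 and 2 of Proposition 1, it follows from repeated use of the next lemma. The argument adapts Lazard's method of linearizing a formal group law one step at a time.

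**Lemma 6.** *If a coordinate $x$ has precision $c<c_0$, there is a coordinate $x'$ of precision $c+1$ with $O[x']=O[x]$.*

*Proof.* Choose $\mu$ with $v(\mu)=c$, and let $\varepsilon$ be the reduction of $(F-S-T)/\mu$. By associativity, $\varepsilon$ is a Hochschild 2-cocycle of the additive group scheme $\alpha_q=\operatorname{Spec}\bar k[T]/(T^q)$.

The cocycle is symmetric. Indeed, $x(\sigma\tau)-x(\tau\sigma)$ is a multiple of $x([\sigma,\tau])$ in $\mathcal A\otimes\mathcal A$. By Lemma 5 it has weight $\ge c_0>c$.

By [J, I.4.27], $H^2(\alpha_q,\bar k)$ has a basis consisting of the classes of
$$S^{p^i}T^{p^j}\ \ (0\le i<j<n)\qquad\text{and}\qquad C_i=\frac{(S+T)^{p^i}-S^{p^i}-T^{p^i}}p\ \ (1\le i\le n).$$
Symmetry excludes the first kind. So
$$\varepsilon=h(S+T)-h(S)-h(T)+\sum_{i=1}^n\gamma_iC_i,$$
with $\gamma_i\in\bar k$, $\deg h<q$ and $h(0)=0$.

By induction, $(P_j-jT)/\mu$ reduces to
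$$\sum_{i=1}^{j-1}\varepsilon(T,iT)=h(jT)-jh(T)+\sum_i\gamma_i\,\frac{j^{p^i}-j}p\,T^{p^i}.$$
Take $j=ap$ and use $v(p)>c$. For the polynomial $Q=r+fg$ of Lemma 4, we find that $Q/\mu$ reduces to $-\sum_i\gamma_iT^{p^i}$.

On the other hand, by Lemma 3 the coefficients of $r$ have valuation at least $b_n-p^{n-1}u(\varphi)>c$. By (7), $v(g(0))\ge c_0>c$. So the reduction of $Q/\mu$ is divisible by $T^{q+1}$. Hence all $\gamma_i$ vanish.

For each exponent $N$ occurring in $h$ that is not a power of $p$, choose $0<i<N$ with $p\nmid\binom Ni$. Let $\mu_N$ be the coefficient of $S^iT^{N-i}$ in $F$, divided by $\binom Ni$. Then $\mu_N\in\varpi^{1-N}K\cap\mathfrak m_c$, and $\mu_N/\mu$ reduces to the coefficient of $T^N$ in $h$.

Thus $x'=x-\sum_N\mu_Nx^N$ is a coordinate with $O[x']=O[x]$ and $w(\partial x')>c$. This weight is an integer or $\infty$, so it is at least $c+1$. ∎

This completes the proof of Theorem C.

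## 6. Proof of Corollary D

(a) The last nontrivial ramification group is central, so $b_n>b_{n-1}$. By condition 2, $b_n\ge q+1$. Hence
$$d\ge(q-p)+(p-1)(q+1)=pq-1.$$
By Lemma 4, a scaffold requires $qe>d$, so $e\ge p$.

Conversely, take $b_1=\dots=b_{2m}=1$ and $b_n=q+1$. Then $d=pq-1$ and $\kappa=1+1/p$. If $e\ge p$, then $c_0\ge1$, and Theorem C(a) applies.

(b) Put $b_1=q-1$ and $b_j=q-1+qu_{j-1}$. Inductively, the $u_j$ are integers, the $b_j$ increase strictly, and $u_j\le(1+p^{n-j+1})u_{j-1}$. So $u_n\le e$ and $qe-d\ge b_n\ge q-1$. Theorem B and Proposition 1 give $L$, $x$ and $\xi$ satisfying (5), with $c=q-1$ and $b=-1$. In particular, $\xi$ is a uniformizer of $L$.

The coefficient of $x_0^r\otimes x_0^s$ in $\partial x_0$ lies in $K$ and has valuation at least $q-r-s>-q$. It therefore lies in $O_K$. So $A=O_K[x_0]$ is a Hopf order in the algebra of $K$-valued functions on $G$.

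By (5), $\delta\xi\equiv x_0\bmod\mathfrak m_LO_L[x_0]$. By Nakayama's lemma, $\delta$ induces an isomorphism $O_L\otimes_{O_K}O_L\to O_L\otimes_{O_K}A$. Thus $O_L/O_K$ is Hopf–Galois for the dual Hopf order $A^*\subset K[G]$. It follows that $O_L$ is free over $A^*$ and that $A^*$ is its associated order [C, Ch. 3]. ∎

## References

- [B] M. V. Bondarko, *Local Leopoldt's problem for ideals in totally ramified p-extensions of complete discrete valuation fields*, Contemp. Math. 300 (2002), 27–57.
- [BD] M. V. Bondarko, A. V. Dievskii, *Non-abelian associated orders of wildly ramified local field extensions*, J. Math. Sci. 156 (2009), 855–876.
- [BCE] N. P. Byott, L. N. Childs, G. G. Elder, *Scaffolds and generalized integral Galois module structure*, Ann. Inst. Fourier 68 (2018), 965–1010.
- [BE13] N. P. Byott, G. G. Elder, *Galois scaffolds and Galois module structure in extensions of characteristic p local fields of degree p²*, J. Number Theory 133 (2013), 3598–3610.
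- [BE18] N. P. Byott, G. G. Elder, *Sufficient conditions for large Galois scaffolds*, J. Number Theory 182 (2018), 95–130.
- [C] L. N. Childs, *Taming Wild Extensions*, AMS, 2000.
- [EK22] G. G. Elder, K. Keating, *Galois scaffolds for cyclic pⁿ-extensions in characteristic p*, Res. Number Theory 8 (2022), no. 75.
- [EK25] G. G. Elder, K. Keating, *Galois scaffolds for p-extensions in characteristic p*, Ann. Inst. Fourier (online 2025), arXiv:2308.02775.
- [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.
- [K] K. Keating, *Galois scaffolds and semistable extensions*, arXiv:1811.00630.
- [KS22] K. Keating, P. Schwartz, *Galois scaffolds and Galois module structure for totally ramified $C_{p^2}$-extensions in characteristic 0*, J. Number Theory 239 (2022), 113–136.
- [KS24] K. Keating, P. Schwartz, *Galois scaffolds for extraspecial p-extensions in characteristic 0*, arXiv:2407.17355.
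- [P] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.
- [S] J.-P. Serre, *Local Fields*, Springer, 1979.
- [St] The Stacks Project Authors, *The Stacks Project*.
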